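\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\HC}{\mathcal H(S^1)}
\newcommand{\HN}[1]{\mathcal H_{#1}(S^1)}
\newcommand{\PC}{\mathcal P(S^1)}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{On a direct construction of the Rellich eigendecomposition\\ of para-Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
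Barbarino and Noferini proved that a matrix $A(z)$ that is Hermitian on the unit circle, and analytic there in some root of $z$, has a unitary eigendecomposition whose factors are analytic in some root of $z$. We give a short proof that uses neither Rellich's theorem, nor Puiseux's theorem, nor the Smith form, and that involves no induction. Up to scalar exponential factors, the eigenvectors solve one linear differential equation. Its coefficient is given by a closed formula in the orthogonal projection onto the kernel of $A\otimes I-I\otimes A$, and the formula shows at once that this coefficient is analytic and periodic. The same construction yields the optimal periods of the eigenvectors, the pseudo-circulant decomposition, and Rellich's theorem itself.
\end{abstract}

\textbf{Keywords:} para-Hermitian, para-unitary, analytic eigendecomposition, Rellich's theorem, Kronecker product, monodromy

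\textbf{MSC:} 15A23, 15A18, 15B57, 47A55

\section{Introduction}

Analytic perturbation theory for Hermitian matrices goes back to the following result of F.~Rellich \cite{Rellich}. We recall it for context, and we will not assume it.

\begin{theorem}[Rellich's Theorem]\label{thm:rellich}
A matrix $A(x)$ that is analytic and Hermitian on an open real interval can be written there as $U(x)D(x)U(x)^*$, with $U(x)$ analytic and unitary and $D(x)$ analytic, real and diagonal.
\end{theorem}

The statement fails if the interval is replaced by the unit circle $S^1$, since a turn around the circle may permute the eigenvalues. Weiss, Pestana, Proudler and Coutts \cite{WPPC}, motivated by signal processing, stated that it is restored if the factors may be analytic in $z^{1/N}$ for some $N$. Barbarino and Noferini \cite[Theorem 3.7]{BN} supplied the missing argument for the eigenvectors, and also allowed the matrix itself to depend on a root of $z$. Our goal is a simpler proof of their theorem.

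The proof in \cite{BN} obtains the eigenvalues from Theorem \ref{thm:rellich} and shows by a reordering lemma that they are periodic. It then finds the eigenvectors by induction. Each step uses the Smith form over the ring of functions holomorphic on $S^1$, the completion of a vector to a unimodular matrix, and a Gram--Schmidt process over that ring. Eigenvalues also precede eigenvectors in the analogous theorem of Saigo and Sako for unitary matrices \cite[Proposition 5.6]{SS}, and in Rellich's own proof, which rests on Puiseux's theorem (see \cite[Section 2]{PRa}). Proofs of the local version of Theorem \ref{thm:rellich} that do not start from the eigenvalues are due to Grandjean \cite{Grandjean} and to Parusi\'nski and Rond \cite{PRo}. The periodicity of smooth decompositions was studied by Chern and Dieci \cite{CD}.

We start instead from Kato's differential equation \cite[Sections II.4 and II.6.2]{Kato}. Write $z=e^{\ii\theta}$ and let $P_j(\theta)$ be the eigenprojections of $A$. The solutions of $u'=Ku$, where $K=\sum_jP_j'P_j$, follow the eigenspaces as $\theta$ varies. The difficulty is to show that $K$ stays analytic where eigenvalues collide. Classically one first continues every $P_j$ through the collisions, and this is the substance of Rellich's theorem. We bypass that step with the identity
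\begin{equation}\label{eq:key}
\sum_jP_j'P_j=m(Q'Q),\qquad\text{where}\quad Q=\sum_jP_j\otimes P_j,\quad m(X\otimes Y)=XY.
\end{equation}
Here $Q$ is the orthogonal projection onto the kernel of $A\otimes I-I\otimes A$. It is bounded, and it is a rational function of the entries of $A$, so it is analytic and has the period of $A$. The same is then true of $K$.

To our knowledge, the use of \eqref{eq:key} to prove these theorems is new. The other ideas are borrowed. Besides the differential equation, we take from Kato the observation that orthogonal projections are too bounded to have poles, which he applies to the individual $P_j$ after an analysis of their branching \cite[Sections II.1 and II.6.1]{Kato}. The idea of encoding all eigenspaces in a single quadratic object appears in \cite{Grandjean}, where the object is the ideal of the equations $Av\wedge v=0$. Making a solution periodic by an exponential factor is Floquet's device \cite[Chapter 3]{CL}; its combination with Kato's equation is familiar for isolated eigenvalues, see for instance \cite{GZ}.

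Section \ref{sec:bg} fixes the notation and lists the textbook facts that we use. Section \ref{sec:evd} contains the proof, which consists of Lemma \ref{lem:kernel}, Lemma \ref{lem:transport} and Theorem \ref{thm:main}, and then identifies the periods of the eigenvectors. In Section \ref{sec:pc} we deduce the pseudo-circulant decomposition, and Section \ref{sec:conclusions} sums up.

\section{Background material}\label{sec:bg}

A complex-valued function of a real variable $\theta$ is called analytic if it is locally the sum of a power series, and a matrix is analytic if its entries are. A prime denotes $d/d\theta$ and $X^*$ is the conjugate transpose of $X$. Note that $X(\theta)^*$ is analytic whenever $X(\theta)$ is. The \emph{eigenprojections} of a Hermitian matrix are the orthogonal projections onto its eigenspaces, one for each distinct eigenvalue.

\subsection{Para-Hermitian matrices and periodic functions}\label{sec:dictionary}

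We use the notation of \cite{BN}. For a positive integer $N$, the ring $\HN N$ consists of the series $f(z)=\sum_{k\in\mathbb Z}a_kz^{k/N}$ whose coefficients decay exponentially as $|k|\to\infty$, the root being taken with $\arg z\in\,]-\pi,\pi]$. We set $\HC=\HN1$ and $\PC=\bigcup_N\HN N$.

\begin{definition}
For a square matrix $A(z)$ over $\PC$, let $A(z)^P:=A(\bar z^{-1})^*$. We call $A(z)$ para-Hermitian if $A(z)^P=A(z)$, and para-unitary if $A(z)^PA(z)=A(z)A(z)^P=I$.
\end{definition}

A periodic function is analytic exactly when it is the sum of a Fourier series with exponentially decaying coefficients. Hence
\[
\sum_ka_kz^{k/N}\longmapsto\sum_ka_ke^{\ii k\theta/N}
\]
is an isomorphism from $\HN N$ onto the ring of analytic $2\pi N$-periodic functions on $\R$, and it turns $f(z)^P=\sum_k\bar a_kz^{-k/N}$ into the complex conjugate. We write $A(\theta)$ for the image of $A(z)$. Thus para-Hermitian (para-unitary) matrices over $\HN N$ are the same thing as analytic $2\pi N$-periodic Hermitian (unitary) matrices on $\R$.

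\subsection{Analytic functions, differential equations and Kronecker products}

In addition to the spectral theorem for constant matrices, we need the following standard facts.
\begin{itemize}
\item[(a)] An analytic function on an interval is either identically zero or has isolated zeros of finite order. So an identity between analytic functions that holds on an open subinterval holds everywhere, and a bounded quotient of analytic functions extends analytically across the zeros of its denominator.
\item[(b)] If $K(\theta)$ is analytic on an open interval, the equation $\Phi'=K\Phi$ has a unique solution on that whole interval with a prescribed value at one point, and the solution is analytic \cite[Chapters 1 and 3]{CL}.
\item[(c)] If $H$ is Hermitian with no eigenvalue on the boundary of a disc $\Delta$, then $\frac1{2\pi\ii}\oint_{\partial\Delta}(\zeta I-H)^{-1}d\zeta$ is the sum of the eigenprojections for the eigenvalues in $\Delta$. This follows by diagonalizing $H$.
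\end{itemize}
The Kronecker product satisfies $(X_1\otimes Y_1)(X_2\otimes Y_2)=X_1X_2\otimes Y_1Y_2$. As matrix multiplication is bilinear, there is a unique linear map $m:\C^{n^2\times n^2}\to\C^{n\times n}$ such that $m(X\otimes Y)=XY$ for all $X,Y\in\C^{n\times n}$.

\section{Unitary eigendecompositions of para-Hermitian matrices}\label{sec:evd}

\subsection{A periodic differential equation for the eigenspaces}

The first lemma is the only place where we have to deal with exceptional values of $\theta$.

\begin{lemma}\label{lem:kernel}
Let $B(\theta)$ be analytic, Hermitian and $T$-periodic on $\R$. There is an analytic $T$-periodic matrix $Q(\theta)$ that, outside a discrete set, is the orthogonal projection onto $\ker B(\theta)$.
\end{lemma}
\begin{proof}
Write $\det(xI-B(\theta))=x^rp(x,\theta)$, where $p$ is a polynomial in $x$ with analytic $T$-periodic coefficients and $p(0,\theta)\not\equiv0$. Set
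\[
Q(\theta):=\frac{p(B(\theta),\theta)}{p(0,\theta)}.
\]
Whenever $p(0,\theta)\neq0$, the polynomial $p(x,\theta)/p(0,\theta)$ equals $1$ at $x=0$ and vanishes at the nonzero eigenvalues of $B(\theta)$, so $Q(\theta)$ is the orthogonal projection onto $\ker B(\theta)$. In particular its entries have modulus at most $1$, and by (a) they extend analytically to $\R$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $A(\theta)$ be analytic, Hermitian and $T$-periodic on $\R$. Choose $\theta_0$ at which the number of distinct eigenvalues takes its largest value $q$, and let $E_1,\dots,E_q$ be the eigenprojections of $A(\theta_0)$. There exist an analytic unitary matrix $\Phi(\theta)$ with $\Phi(\theta_0)=I$ and analytic real functions $\lambda_j(\theta)$ such that, with $W:=\Phi(\theta_0+T)$,
\begin{equation}\label{eq:transport}
A(\theta)=\sum_{j=1}^q\lambda_j(\theta)\,\Phi(\theta)E_j\Phi(\theta)^*,\qquad \Phi(\theta+T)=\Phi(\theta)W\qquad\text{for all }\theta\in\R.
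\end{equation}
\end{lemma}
\begin{proof}
Take disjoint closed discs $\Delta_1,\dots,\Delta_q$ centred at the eigenvalues of $A(\theta_0)$. On a small open interval $J\ni\theta_0$ the matrices $P_j(\theta):=\frac1{2\pi\ii}\oint_{\partial\Delta_j}(\zeta I-A(\theta))^{-1}d\zeta$ are defined and analytic, and they are nonzero because $P_j(\theta_0)=E_j$. By (c), each disc contains an eigenvalue of $A(\theta)$. As there are at most $q$ distinct eigenvalues, $P_1,\dots,P_q$ are exactly the eigenprojections of $A$ on $J$. Differentiating $P_j^2=P_j$, and then multiplying by $P_j$, we get
\begin{equation}\label{eq:proj}
P_j'P_j+P_jP_j'=P_j',\qquad P_jP_j'P_j=0.
\end{equation}

Let $Q$ be given by Lemma \ref{lem:kernel} for $B=A\otimes I-I\otimes A$, and define
\[
K:=m(Q'Q),
\]
which is analytic and $T$-periodic on all of $\R$. We compute it on $J$. On the range of $P_j\otimes P_k$, the matrix $B$ acts as the difference of the $j$-th and $k$-th eigenvalues of $A$, which vanishes exactly when $j=k$. Hence $Q=\sum_jP_j\otimes P_j$ on $J$, first outside a discrete set and then everywhere by continuity. Since $P_jP_k=0$ for $j\ne k$, the second identity in \eqref{eq:proj} gives
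\[
Q'Q=\sum_j\big(P_j'P_j\otimes P_j+P_j\otimes P_j'P_j\big),\qquad K=\sum_j\big(P_j'P_j+P_jP_j'P_j\big)=\sum_jP_j'P_j\qquad\text{on }J.
\]
By the first identity in \eqref{eq:proj}, $K+K^*=\sum_jP_j'=0$ on $J$, and so $K^*=-K$ on $\R$ by (a).

Now let $\Phi$ solve $\Phi'=K\Phi$, $\Phi(\theta_0)=I$. It is analytic on $\R$ by (b), and unitary because $(\Phi^*\Phi)'=\Phi^*(K^*+K)\Phi=0$. The matrices $\Phi(\theta+T)$ and $\Phi(\theta)W$ solve the same equation and agree at $\theta_0$, so they are equal. Finally, on $J$ we have $K^*P_j=-KP_j=-P_j'P_j$ and, taking adjoints, $P_jK=-P_jP_j'$. Therefore
\[
(\Phi^*P_j\Phi)'=\Phi^*\big(-P_j'P_j+P_j'-P_jP_j'\big)\Phi=0,
\]
that is, $P_j=\Phi E_j\Phi^*$ on $J$. The functions $\lambda_j:=\tr(A\Phi E_j\Phi^*)/\tr E_j$ are analytic and real on $\R$. With this choice the first identity in \eqref{eq:transport} holds on $J$, and hence on $\R$ by (a).
\end{proof}

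\begin{remark}
Periodicity plays no part in the proof of the first identity in \eqref{eq:transport}, which is therefore valid for any analytic Hermitian matrix on an open interval. Multiplying $\Phi$ on the right by a constant unitary matrix that diagonalizes $A(\theta_0)$, we obtain Theorem \ref{thm:rellich}.
\end{remark}

\subsection{The eigendecomposition over $\PC$ and its periods}

We can now prove \cite[Theorem 3.7]{BN}. The last sentence of the statement is the bound of \cite[Remark 3.10 and Corollary 3.11]{BN}.

\begin{theorem}\label{thm:main}
Every para-Hermitian $A(z)\in\PC^{n\times n}$ can be written as $A(z)=U(z)D(z)U(z)^P$, with $U(z)\in\PC^{n\times n}$ para-unitary and $D(z)\in\PC^{n\times n}$ diagonal and real on $S^1$. If $A(z)$ has entries in $\HN M$, then $U(z)$ and $D(z)$ can be taken over $\HN{LM}$, where $L$ is the order of a permutation of at most $n$ elements.
\end{theorem}
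\begin{proof}
The finitely many entries of $A(z)$ lie in a common $\HN M$. Apply Lemma \ref{lem:transport} to $A(\theta)$ with $T=2\pi M$. Then
\[
A(\theta_0)=A(\theta_0+T)=\sum_{j=1}^q\lambda_j(\theta_0+T)\,WE_jW^*.
\]
This matrix has $q$ distinct eigenvalues, so the $q$ coefficients on the right are distinct and the $WE_jW^*$ are its eigenprojections. Thus $WE_jW^*=E_{\sigma(j)}$ for a permutation $\sigma$ of $\{1,\dots,q\}$.

Let $L$ be the order of $\sigma$ and $\ell_j$ the length of the cycle containing $j$. The unitary matrix $W^{\ell_j}$ commutes with $E_j$, so the range of $E_j$ has an orthonormal basis of eigenvectors of $W^{\ell_j}$. For each vector $v$ of this basis, choose $\omega\in\R$ with $W^{\ell_j}v=e^{\ii\omega\ell_jT}v$ and set
\begin{equation}\label{eq:u}
u(\theta):=e^{-\ii\omega\theta}\,\Phi(\theta)v.
\end{equation}
By \eqref{eq:transport}, $A(\theta)u(\theta)=\lambda_j(\theta)u(\theta)$ and $u(\theta+\ell_jT)=u(\theta)$. As $j$ and $v$ vary, the $n$ vectors \eqref{eq:u} are the columns of an analytic, unitary, $LT$-periodic matrix $U$, and $D:=U^*AU$ is analytic, real, diagonal and $LT$-periodic. By Subsection \ref{sec:dictionary}, this is the required decomposition over $\HN{LM}$.
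\end{proof}

\begin{example}
We carry out the construction for the matrix used in \cite{BN}, after \cite{WPPC}, to show that roots of $z$ are needed:
\[
A(z)=\begin{bmatrix}0&1+z^{-1}\\1+z&0\end{bmatrix},\qquad A(\theta)=2\cos(\theta/2)\,S(\theta),\qquad S(\theta)=\begin{bmatrix}0&e^{-\ii\theta/2}\\e^{\ii\theta/2}&0\end{bmatrix}.
\]
The projections $\frac12(I\pm S)$ are not $2\pi$-periodic, but $Q=\frac12(I\otimes I+S\otimes S)$ is. With $\theta_0=0$ we find
\[
K=\tfrac12S'S=\diag(-\ii/4,\ii/4),\qquad\Phi(\theta)=\diag(e^{-\ii\theta/4},e^{\ii\theta/4}),\qquad W=\diag(-\ii,\ii).
\]
The matrix $W$ exchanges the two eigenspaces of $A(0)$, which are spanned by $[1,\pm1]^T$, and $W^2=-I$. We may thus take $\omega=-1/4$ in \eqref{eq:u}, which yields
\[
U(z)=\frac1{\sqrt2}\begin{bmatrix}1&1\\z^{1/2}&-z^{1/2}\end{bmatrix},\qquad D(z)=(z^{1/2}+z^{-1/2})\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
\end{example}

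The eigenvectors \eqref{eq:u} already have the periods of their eigenvalues. This gives \cite[Proposition 3.9]{BN}, as well as \cite[Theorem 3.3]{BN}, which was the main intermediate step in that paper.

\begin{proposition}\label{prop:periods}
Let $A(z)\in\HC^{n\times n}$ be para-Hermitian, and let $\mu_1(z),\dots,\mu_n(z)$, with $\mu_i(z)\in\HN{\alpha_i}$, list its eigenvalues with multiplicity at each point of $S^1$. In Theorem \ref{thm:main} one can take $D=\diag(\mu_1,\dots,\mu_n)$, with the $i$-th column of $U$ in $\HN{\alpha_i}^n$ for every $i$. In particular, if all $\mu_i$ lie in $\HC$, so do all entries of $U$ and $D$.
\end{proposition}
\begin{proof}
Take $U,D$ as constructed above, with $T=2\pi$. By (a), $\prod_i(x-\mu_i(\theta))=\prod_i(x-D_{ii}(\theta))$ on $\R$. Analytic functions on $\R$ form an integral domain, so $D_{ii}=\mu_i$ after a permutation of the columns of $U$. Inserting \eqref{eq:transport} into $A(\theta+T)=A(\theta)$ gives $\lambda_j(\theta+T)=\lambda_{\sigma(j)}(\theta)$. The functions $\lambda_1,\dots,\lambda_q$ are distinct, since they differ at $\theta_0$. Hence, if $\lambda_j$ is $\alpha T$-periodic, then $\sigma^\alpha(j)=j$. So $\ell_j$ divides $\alpha$, and the corresponding vectors \eqref{eq:u} are $\alpha T$-periodic.
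\end{proof}

\section{Application to the pseudo-circulant decomposition}\label{sec:pc}

An $\ell\times\ell$ matrix over $\HC$ is \emph{pseudo-circulant} if it has the Toeplitz form $[\phi_{a-b}(z)]_{a,b=0}^{\ell-1}$ with $\phi_{r-\ell}(z)=z^{-1}\phi_r(z)$ for $0<r<\ell$. Roots of $z$ can be avoided if such blocks are allowed in the middle factor \cite[Theorem 3.14]{BN}. We derive this with the Fourier change of basis of \cite{WPPC,BN}, which applies directly to the vectors \eqref{eq:u}.

\begin{theorem}
Every para-Hermitian $A(z)\in\HC^{n\times n}$ can be written over $\HC$ as $V(z)C(z)V(z)^P$, with $V(z)$ para-unitary and $C(z)$ a direct sum of pseudo-circulant matrices.
\end{theorem}
\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:main}, with $T=2\pi$, and put $t_k:=\theta+2\pi k$. Choose one index $j$ in each cycle of $\sigma$, and write $\ell=\ell_j$. For each vector \eqref{eq:u} attached to $j$, the translates
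\[
u(t_k)=e^{-\ii\omega t_k}\,\Phi(\theta)W^kv,\qquad k=0,\dots,\ell-1,
\]
are eigenvectors of $A(\theta)$ with eigenvalues $\lambda_j(t_k)$. Since $W^k$ maps the range of $E_j$ unitarily onto that of $E_{\sigma^k(j)}$, all these groups of translates together form an orthonormal basis of $\C^n$. Replace each group by
\[
w_a(\theta):=\frac1{\sqrt\ell}\sum_{k=0}^{\ell-1}e^{-\ii at_k/\ell}\,u(t_k),\qquad a=0,\dots,\ell-1.
\]
This is a unitary change of basis within the group. Moreover, $w_a$ is $2\pi$-periodic, because $\theta\mapsto\theta+2\pi$ permutes the summands cyclically. The matrix $V$ with these columns is thus analytic, unitary and $2\pi$-periodic, and $C:=V^*AV$ is block diagonal with one block per group. The entries of a block are
\[
w_a^*Aw_b=\frac1\ell\sum_{k=0}^{\ell-1}e^{\ii(a-b)t_k/\ell}\,\lambda_j(t_k)=:\phi_{a-b}(\theta),
\]
and $\phi_{r-\ell}=e^{-\ii\theta}\phi_r$ because $e^{-\ii t_k}=e^{-\ii\theta}$.
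\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have proved the theorem of Barbarino and Noferini in its full generality by solving one linear differential equation and diagonalizing constant unitary matrices. The collisions of eigenvalues, for which \cite{BN} relies on Rellich's theorem, are handled by the boundedness of a single explicit projection together with the identity \eqref{eq:key}. The periodicity of the eigenvectors, obtained in \cite{BN} through the Smith form, unimodular completion, Gram--Schmidt and induction, comes from the scalar factor in \eqref{eq:u}. The bound on the order of the root of $z$, the matching periods of eigenvalues and eigenvectors, and the pseudo-circulant decomposition all follow from that same formula.

\end{document}
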